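\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ol}{\overline}
\newcommand{\gt}{\mathbin{\widehat\otimes}}

\title{Norm Geometry of Quasi-Free States and Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

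\begin{document}

\begin{abstract}
The norm distance between two arbitrary quasi-free states of a CCR or
CAR algebra is determined, up to universal constants, by an explicit
expression in their means and covariances. The same is done for the
completely bounded distance between quasi-free channels.
\end{abstract}

\maketitle

\section*{Introduction}

An experiment which has to decide between two equally likely states
$\varphi$, $\psi$ of a quantum algebra succeeds at best with probability
$\frac12+\frac14\|\varphi-\psi\|$. For two channels, i.e., unital
completely positive maps, the same role is played by the completely
bounded norm of their difference. These are the trace distance and the
diamond distance of quantum information theory.

Since the norm is difficult to evaluate, it is usually replaced by
Uhlmann's transition probability (\cite{U}) or by the transition amplitude
$a=(\varphi^{1/2}|\psi^{1/2})$. For quasifree states the amplitude is a
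determinant. This is due to H.~Araki (\cite{Ar2}) for CAR algebras and to
S.~Yamagami (\cite{Y}) for general CCR algebras, where it coincides with
a Hellinger integral of gaussian measures. Such formulas fit the
quasi-equivalence criteria of \cite{PS,Ar2,AY}, but about the norm they
tell us only that
\[
2(1-a)\le\|\varphi-\psi\|\le 2\sqrt{1-a^2}.
\]
Both orders of magnitude occur for quasifree states of a single mode.

Direct estimates have been much sought in recent years, mainly for the
needs of tomography (see \cite{Me} for a survey). The distance is bounded
from above through the trace norm of the difference of covariances, and
from below through weaker norms (\cite{BMEL,BMMTL,BMEM}). For $n$ bosonic
modes, it agrees with the total variation distance of Wigner functions
within a factor of order $\sqrt n$ (\cite{C}). Matching bounds are known
in special regimes: for pure states, for fermionic states near the trace
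(\cite{Ru}), and for classical gaussian measures, where the
Hilbert-Schmidt norm gives the answer (\cite{DMR}). Numerical methods are
studied in \cite{MBGF,MQ}. To our knowledge, no expression was known
which has the right order of magnitude for all pairs. A tractable exact
formula is not to be expected, at least for CAR algebras: products of
Bernoulli measures are quasifree states, and their total variation
distance is \#P-hard to compute (\cite{BG}).

Our main result (Theorem~\ref{states}) is such an expression. Let $S$ and
$T$ be the covariance forms of two centered quasifree states, regarded as
operators relative to the inner product $S+\ol S$, and set
\[
|D|_S=\sup\bigl\{\tr(XD);\ X=X^*,\ \|X\|\le1,\
\|S^{1/2}X\ol S^{1/2}\|_2\le1\bigr\}.
\]
Then
\[
\frac1{24}\min\{1,|T-S|_S\}\le\|\varphi_T-\varphi_S\|\le16\,|T-S|_S.
\]
The formula is the same for CCR and CAR algebras, and means contribute
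one additional term. Nothing is assumed on the dimension, the energy, the
faithfulness of the states or the degeneracy of the symplectic form. In
finite dimensions the supremum can be replaced by the root of a scalar
equation (Proposition~\ref{closed}).

We then determine the completely bounded distance between quasifree
channels, again up to universal constants. For CCR algebras this reduces
at once to the case of states (Proposition~\ref{ccrchannel}). For CAR
algebras it does not, because quasifree inputs can be worse than optimal
ones by an unbounded factor, and the answer is Theorem~\ref{channels}.
It follows that, for any number of uses, adaptive strategies for telling
two such channels apart gain at most a universal factor over parallel
ones (Theorem~\ref{adaptive}). The constants are not optimized, and
energy-constrained distances of channels are not treated.

The norm $|\cdot|_S$ is an infimal convolution of the trace norm and a
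weighted Hilbert-Schmidt norm, a shape familiar from Rosenthal
inequalities (\cite{JX}). The closest earlier result of this kind is the
constant-factor approximation of the trace distance between product
states by He, Myrisiotis, Nie and Wan (\cite{HMNW}), who compare a
first-order operator with such a convolution. Two quasifree states,
however, need not have a common factorization. We pass to the first-order
term by means of the convolution used in quantum central limit theorems
(\cite{CH,Hu}), realize this term on at most two particles in Fock space,
and estimate it by truncating a quadratic observable. The last step is
modelled on the proof of Khintchine inequalities by Haagerup and Musat
(\cite{HM}).

\section{CCR and CAR Algebras}

For a real vector space $V$, forms on $V^\C$ are linear in the second
variable. A bar denotes the complex conjugate of a form or an operator,
and $Y^t=\ol Y^*$. The operator, trace and Hilbert-Schmidt norms are
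written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. In a double sign,
the upper one refers to CCR and the lower one to CAR.

\subsection{Quasifree States}
Let $\sigma$ be a possibly degenerate alternating form on $V$. The
\textbf{CCR algebra} $C^*(V,\sigma)$ is the universal C*-algebra of
unitaries $e^{ix}$ ($x\in V$) with
$e^{ix}e^{iy}=e^{-i\sigma(x,y)/2}e^{i(x+y)}$. As in \cite{Y}, a
\textbf{polarization} is a positive form $S$ on $V^\C$ such that
$S(x,y)-S(y,x)=i\sigma(x,y)$ for $x,y\in V$. Together with a linear
functional $m:V\to\R$, it defines the \textbf{quasifree state}
\[
\varphi_{S,m}(e^{ix})=e^{im(x)-S(x,x)/2},\qquad \varphi_S=\varphi_{S,0}.
\]

The \textbf{CAR algebra} $C^*(V)$ of a real Hilbert space $V$ is
generated by self-adjoint elements $x\in V$ with $xy+yx=(x|y)1$. Thus a
unit vector of $V$ has C*-norm $1/\sqrt2$, and a unit vector of $V^\C$
has C*-norm at most $1$. A polarization now means a positive form $S$ with
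$S+\ol S=(\ |\ )$. The quasifree state $\varphi_S$ vanishes on odd
products, and $\varphi_S(x_1\cdots x_{2k})$ is the pfaffian of
$(S(x_i,x_j))_{i<j}$.

In both cases, let $V_S$ be the real Hilbert space obtained from
$(\ ,\ )_S=S+\ol S$ by separation and completion. Forms bounded relative
to $(\ ,\ )_S$ are identified with operators on $V_S^\C$, so that
$\ol S=1-S$. Put $R=S^{1/2}$. On the symmetric or antisymmetric Fock
space $\sF$ over $V_S^\C$, with vacuum $\Omega$, the fields
\[
\phi(x)=a^*(Rx)+a(Rx),\qquad x\in V,
\]
define a representation $\pi$ by $\pi(e^{ix})=e^{i\phi(x)}$ or
$\pi(x)=\phi(x)$, and $\varphi_S=(\Omega|\pi(\cdot)\Omega)$.

\subsection{Quasifree Channels of CAR Algebras}\label{dilation}
We recall the description of these maps (cf.~\cite{Br}). Antisymmetrized
products identify the exterior algebra of $V^\C$ with a dense
*-subalgebra of $C^*(V)$. If $\theta$ is the parity automorphism, the
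exterior product and the contraction by $e\in V$ are
\begin{equation}\label{ext}
e\wedge b=\tfrac12\bigl(eb+\theta(b)e\bigr),\qquad
\partial_eb=eb-\theta(b)e.
\end{equation}
A bounded map $K:V\to U$ of real Hilbert spaces induces a map
$\Lambda(K)$ of exterior algebras, which is a *-homomorphism if $K$ is
isometric. For an operator $M=-M^t$, let
\[
\Delta_M(x_1\wedge\dots\wedge x_n)=\sum_{i<j}(-1)^{i+j-1}(x_i|Mx_j)
\bigwedge_{l\ne i,j}x_l\qquad(x_l\in V).
\]
The maps $\Delta_M$ commute with each other and with $\partial_e$, and
$\Delta_M\Lambda(K)=\Lambda(K)\Delta_{K^*MK}$ for $M$ acting on $U^\C$.

Let $S$ be a polarization of $V$ such that $L=S-K^*K/2\ge0$. The
\textbf{quasifree channel} with data $(K,S)$ is
\begin{equation}\label{channel}
\Phi_{K,S}=\Lambda(K)\exp\Delta_{S-1/2}:C^*(V)\to C^*(U).
\end{equation}
The data form a convex set, and $\Phi_{K,S}=\varphi_S$ when $U=0$.

To dilate the channel, let $E$ be $V^\C$ viewed as a real Hilbert space
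with the inner product $2\re(\ |\ )$. The complex inner product defines a
polarization $P$ of $E$ which is a projection. The map $C:V\to E$,
$Cx=L^{1/2}x$, satisfies $C^*PC=L$ and $C^*C=1-K^*K$. Hence
$\iota x=Kx\oplus Cx$ is an isometry and
\begin{equation}\label{dil}
\Phi_{K,S}=\bE\circ\Lambda(\iota),\qquad
S=\tfrac12+\tfrac12C^*\Sigma C,\qquad \Sigma=P-\ol P.
\end{equation}
Here $\bE=\id\gt\varphi_P$ is a conditional expectation of the graded
tensor product $C^*(U\oplus E)=C^*(U)\gt C^*(E)$ onto $C^*(U)$.

Graded tensor products of even maps (those commuting with $\theta$)
satisfy $\|\Psi_1\gt\Psi_2\|_\cb\le\|\Psi_1\|_\cb\|\Psi_2\|_\cb$. Indeed,
let $C^*(W)$ act faithfully on $\sH$, with its parity implemented by a
self-adjoint unitary $\Gamma$. Then
$w\oplus x\mapsto w\otimes1+\Gamma\otimes x$ imbeds $C^*(W\oplus V)$ into
$\sL(\sH)\otimes C^*(V)$ and turns $\id\gt\Psi$ into a restriction of
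$\id\otimes\Psi$. The other factor is treated symmetrically.

\section{Linearization}

In this section $\Phi_t$ ($0\le t\le1$) is either a segment
$\varphi_{S+tD}$ of quasifree states of a CCR algebra, or a segment
$\Phi_{K+tJ,S+tD}$ of quasifree channels (possibly states) of CAR
algebras. For $b$ in the *-algebra of the generators, $\Phi_t(b)$ is an
entire function of $t$. Write $\dot\Phi(b)$ for its derivative at $t=0$.

Given weights $w_1,\dots,w_k\ge0$ of sum $1$, let
$j_V:V\to V^k$ be the map $x\mapsto\bigoplus_l\sqrt{w_l}\,x$. In the CAR
case, we define the \textbf{convolution} of even maps
$\Psi_l:C^*(V)\to C^*(U)$ by
\[
\sM_w(\Psi_1,\dots,\Psi_k)
=\Lambda(j_U^*)\circ(\Psi_1\gt\cdots\gt\Psi_k)\circ\Lambda(j_V).
\]
Note that $\Lambda(j_U^*)=\Phi_{j_U^*,1/2}$ is a channel. In the CCR case,
the convolution of functionals is the composition of
$\Psi_1\otimes\dots\otimes\Psi_k$ with the *-homomorphism
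$e^{ix}\mapsto\bigotimes_le^{i\sqrt{w_l}x}$. In both cases $\sM_w$ is
multilinear, and the definitions give
\begin{equation}\label{mix}
\|\sM_w(\Psi_1,\dots,\Psi_k)\|_\cb\le\prod_l\|\Psi_l\|_\cb,\qquad
\sM_w(\Phi_{t_1},\dots,\Phi_{t_k})=\Phi_{\sum_lw_lt_l}.
\end{equation}

\begin{Proposition}\label{linear}
For $0\le s\le t\le1$, we have
$\|\Phi_t-\Phi_s\|_\cb\le\|\Phi_1-\Phi_0\|_\cb$. If
$\lambda=\|\dot\Phi\|_\cb$ is finite, then
\[
\tfrac12\min\{\lambda,\tfrac17\}\le\|\Phi_1-\Phi_0\|_\cb\le8\lambda.
\]
\end{Proposition}

\begin{proof}
For $w=(s,t-s,1-t)$ we have
$\Phi_t-\Phi_s=\sM_w(\Phi_1,\Phi_1-\Phi_0,\Phi_0)$, which proves the first
assertion.

Next take $w_l=1/k$. Evaluate the identity in \eqref{mix} at $b$ and
differentiate it once in each $t_l$ at the origin. We find that the $k$-th
derivative of $\Phi_t$ at $t=0$ is $k^k\sM_w(\dot\Phi,\dots,\dot\Phi)$,
whose completely bounded norm is at most $(k\lambda)^k$. Since
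$k^k/k!\le2e^{k-2}$ for $k\ge2$, the Taylor expansion gives
\begin{equation}\label{taylor}
\|\Phi_t-\Phi_0-t\dot\Phi\|_\cb\le\frac{2(t\lambda)^2}{1-et\lambda}
\qquad\text{if }et\lambda<1.
\end{equation}
The right hand side is at most $t\lambda/2$ when $t\lambda\le1/7$. Choosing
$t$ with $t\lambda=\min\{\lambda,1/7\}$ and using the first assertion, we
obtain the lower bound. If $\lambda\le1/4$, then \eqref{taylor} with $t=1$
bounds the distance by $3\lambda$. Otherwise the distance is at most
$2\le8\lambda$.
\end{proof}

\section{A Norm on Covariance Forms}

Fix a polarization $S$. Let $D$ be a hermitian form with $\ol D=\pm D$,
such as the difference of two polarizations.

\begin{Definition}
A \textbf{test} for $S$ is a hermitian operator $X$ of finite rank on
$V_S^\C$ with $\|X\|\le1$ and $\|RX\ol R\|_2\le1$. We set
\[
|D|_S=\sup\{\tr(XD);\ X\text{ is a test}\}
\]
if $D$ is bounded relative to $(\ ,\ )_S$, and $|D|_S=\infty$ otherwise.
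For a linear functional $m:V\to\R$, we set
$|m|_S=\sup\{m(x);\ (x,x)_S\le1\}$.
\end{Definition}

Clearly $\|D\|_2\le|D|_S\le\|D\|_1$. If $X$ is a test, so is $\ol X$, and
$\tr(\ol XD)=\pm\tr(XD)$. Hence it is enough to use tests with
$\ol X=\pm X$.

For the rest of this section, $V=V_S$ is finite-dimensional. We shall
repeatedly use the Hahn-Banach theorem in the following form: if a
finite-dimensional real space is normed by $\max_i\|A_ix\|$ with linear
maps $A_i$ into normed spaces, then any linear functional $f$ on it can be
written as $\sum_if_i\circ A_i$ with $\sum_i\|f_i\|=\|f\|$.

\begin{Lemma}\label{split}
There are operators $N=N^*$ and $Y=\pm Y^t$ with
$\|N\|_1+\|Y\|_2\le|D|_S$ such that
\[
\tr(XD)=2\tr(NRXR)+2\re\tr(Y^*RX\ol R)
\]
for every hermitian $X$ with $\ol X=\pm X$.
\end{Lemma}

\begin{proof}
On the space of these $X$, we can write
$\tr(XD)=\tr(XD_1)+\re\tr(Y_1^*RX\ol R)$ with $D_1$ hermitian and
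$\|D_1\|_1+\|Y_1\|_2\le|D|_S$. As $(RX\ol R)^t=\pm RX\ol R$, averaging
allows us to assume $\ol{D_1}=\pm D_1$ and $Y_1^t=\pm Y_1$. Inserting
$1=S+\ol S$ on both sides of $D_1$, we get
\[
\tr(XD_1)=2\tr(XSD_1S)+2\re\tr(X\ol SD_1S).
\]
Thus the identity holds for $N=RD_1R$ and $Y=RD_1\ol R+Y_1/2$.
Since $|D_1|$ is a real operator,
$\tr(S|D_1|)=\tr(\ol S|D_1|)=\|D_1\|_1/2$. By Schwarz' inequality, both
$RD_1R$ and $RD_1\ol R$ then have trace norm at most $\|D_1\|_1/2$.
\end{proof}

Let $F$ be the spectral projection of $S$ for $[0,1/2]$. Put $S_0=FS$,
$D_0=FDF$ and
\[
\nu_S(D)=\inf\bigl\{t>0;\ \tr|S_0+it^{-1}D_0|\le\tr S_0+1\bigr\}.
\]

\begin{Proposition}\label{closed}
We have
\[
\max\{\|D\|_2,\nu_S(D)\}\le|D|_S\le6\bigl(\|D\|_2+\nu_S(D)\bigr).
\]
\end{Proposition}

\begin{proof}
Let $Z$ run through the hermitian contractions on $FV^\C$, and let $\mu$ be
the maximum of $\tr(ZD_0)$ under the condition $\tr(Z^2S_0)\le1$. Such a
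$Z$ is a test, whence $\mu\le|D|_S$.

Conversely, let $X$ be a test and $F'=1-F$. We have $R\ge2^{-1/2}$ on the
range of $F'$ and $\ol R\ge2^{-1/2}$ on that of $F$. Therefore
$\|F'XF\|_2\le2$, and $Z=FXF$ satisfies $\tr(Z^2S_0)\le2$. The latter also
holds for $Z=\ol{F'XF'}$, which is a test supported by $\ol{F'}\le F$.
Adding the four blocks, we get $|D|_S\le2\sqrt2(\|D\|_2+\mu)$.

It remains to show $\nu_S(D)\le\mu\le2\nu_S(D)$, where we may assume
$\mu>0$. The trace norm of $A$ is the maximum of $\re\tr(W^*A)$ over
unitaries $W$. If $Z=(W-W^*)/2i$, then $(W+W^*)/2\le\sqrt{1-Z^2}$, and
equality can be attained for any given $Z$. Hence
\[
\tr|S_0+it^{-1}D_0|-\tr S_0
=\max_Z\Bigl\{t^{-1}\tr(ZD_0)-\tr\bigl(S_0(1-\sqrt{1-Z^2})\bigr)\Bigr\}.
\]
Now $Z^2/2\le1-\sqrt{1-Z^2}\le Z^2$. The maximum is thus at least
$\mu/t-1$, which gives $\mu\le2\nu_S(D)$. For $t=\mu$ and
$v=\tr(Z^2S_0)^{1/2}$, the expression in braces is at most
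$\max\{1,v\}-v^2/2\le1$, which gives $\nu_S(D)\le\mu$.
\end{proof}

\begin{Example}
If $S=1/2$, as for gaussian measures, then
$\|D\|_2\le|D|_S\le2\|D\|_2$. If $S$ is a projection and $T$ is a
polarization, then $\nu_S(T-S)=\tr(\ol ST)$, the expected number of
particles over the vacuum $\varphi_S$. If $S_0$ and $D_0\ne0$ commute, with
joint eigenvalues $(s_k,d_k)$, then $\nu_S(D)$ is the positive root $t$ of
\[
\sum_k\Bigl(\sqrt{s_k^2+d_k^2/t^2}-s_k\Bigr)=1.
\]
\end{Example}

\section{Norm Distance Formula for States}

\subsection{Finite-Dimensional Analysis}
Assume that $V=V_S$ is finite-dimensional, and take matrices relative to
an orthonormal basis $\{e_r\}$ of $V$. Put $a_r=a(e_r)$ and
$A(Y)=\sum Y_{rs}a_r^*a_s^*$ for $Y=\pm Y^t$. Then
$(A(Y)\Omega|A(Y')\Omega)=2\tr(Y^*Y')$, and $A(Y)$ has norm at most
$\sqrt{(n+1)(n+2)}\,\|Y\|_2$ on the $n$-particle space.

For a hermitian $X$ with $\ol X=\pm X$, normal ordering gives
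\begin{equation}\label{Q}
Q_X=\sum_{r,s}X_{rs}\,{:}\phi(e_r)\phi(e_s){:}
=A(RX\ol R)+A(RX\ol R)^*+2\sum_{r,s}(RXR)_{rs}a_r^*a_s.
\end{equation}
In particular the variance of $Q_X$ in $\varphi_S$ is
\begin{equation}\label{var}
\|Q_X\Omega\|^2=2\|RX\ol R\|_2^2.
\end{equation}
The three terms of \eqref{Q} send an $n$-particle vector $\xi$ to mutually
orthogonal vectors. So, if $X$ is a test,
\begin{equation}\label{Qbound}
\|Q_X\xi\|^2\le\bigl((n+1)(n+2)+n(n-1)+4n^2\bigr)\|\xi\|^2.
\end{equation}
The coefficient is $2$, $10$ and $30$ for $n=0$, $1$ and $2$.

\begin{Lemma}\label{aff}
The operator $Q_X$ is essentially self-adjoint on finite-particle vectors,
and its closure is affiliated with the von Neumann algebra $M$ generated
by $\pi$.
\end{Lemma}

\begin{proof}
Only the CCR case needs an argument. By \eqref{Qbound}, finite-particle
vectors are analytic for $Q_X$. Hence they form a core, and so does the
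Schwartz space in $\sF\cong L^2(\R^{\dim V})$. By duality (\cite{Ar1}),
$M'$ is generated by the Weyl operators of those vectors $f$ for which
$\operatorname{Im}(f|RV)=0$. These operators preserve the Schwartz space
and commute there with every $\phi(x)$, and thus with $Q_X$.
\end{proof}

\begin{Proposition}\label{tangent}
Let $D$ be hermitian with $\ol D=\pm D$, and let $\dot\varphi$ be the
derivative at $t=0$ of the expression defining $\varphi_{S+tD}$. Then
\[
\tfrac1{12}|D|_S\le\|\dot\varphi\|\le2|D|_S.
\]
\end{Proposition}

\begin{proof}
Step 1. Take $N$ and $Y$ from Lemma~\ref{split}. Let $\{\xi_k\}$ be an
orthonormal eigenbasis of $N$ with eigenvalues $n_k$, regarded as
one-particle vectors. Put $\eta=A(Y)\Omega/2$, so that
$\|\eta\|=\|Y\|_2/\sqrt2$. For an operator $b$ defined on finite-particle
vectors, set
\[
\psi(b)=\sum_kn_k\bigl((\xi_k|b\xi_k)-(\Omega|b\Omega)\bigr)
+(\eta|b\Omega)+(\Omega|b\eta).
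\]
This vanishes on all normally ordered monomials of degree different from
$2$. By \eqref{Q} and Lemma~\ref{split},
\[
\psi(Q_X)=\tr(XD)=\pm\sum_{r,s}X_{rs}D_{rs},
\]
which means $\psi({:}\phi(x)\phi(y){:})=\pm D(x,y)$.

In the CCR case, we apply $\psi$ to
$e^{i\phi(x)}=e^{-S(x,x)/2}\sum_ni^n{:}\phi(x)^n{:}/n!$, a finite sum
between finite-particle vectors, and get
$\pm\psi(e^{i\phi(x)})=-\frac12D(x,x)e^{-S(x,x)/2}$. In the CAR case, Wick's
theorem shows that $\pm\psi(\phi(x_1)\cdots\phi(x_n))$ is the pfaffian sum
with one factor $S$ replaced by $D$ in all possible ways. In either case
$\dot\varphi=\pm\psi\circ\pi$, and
\[
\|\dot\varphi\|\le2\|N\|_1+\sqrt2\|Y\|_2\le2|D|_S.
\]

Step 2. Choose a test with $\ol X=\pm X$ and $\tr(XD)=|D|_S$, and let $Q$
be the closure of $Q_X$. The function $f(s)=\max\{-6,\min\{s,6\}\}$
satisfies $|s-f(s)|\le s^2/24$. Put $Q'=Q-f(Q)$. The spectral theorem and
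\eqref{Qbound} give
\[
|(\Omega|Q'\Omega)|\le\frac2{24},\qquad
|(\xi_k|Q'\xi_k)|\le\frac{10}{24},\qquad
\|Q'\Omega\|\le\frac{\|Q^2\Omega\|}{24}\le\frac{\sqrt{60}}{24}.
\]
In the last estimate we used that $Q\Omega$ is a two-particle vector.
Consequently
\[
|\psi(Q')|\le\frac{12\|N\|_1+\sqrt{120}\,\|Y\|_2}{24}\le\frac12|D|_S,
\]
and $\psi(f(Q))\ge|D|_S/2$. By Lemma~\ref{aff}, $f(Q)$ is an element of $M$
of norm at most $6$. Since $\psi$ is normal, Kaplansky's density theorem
gives $\|\dot\varphi\|=\|\psi|_M\|\ge|D|_S/12$.
\end{proof}

\subsection{Infinite-Dimensional Analysis}
We now drop all restrictions on $V$ and $S$.

\begin{Theorem}\label{states}
Let $S$ and $T$ be polarizations for a CCR algebra or for a CAR algebra.
Then
\[
\frac1{24}\min\{1,|T-S|_S\}\le\|\varphi_T-\varphi_S\|\le16\,|T-S|_S.
\]
In the CCR case, for arbitrary means $m,m'$ and
$\kappa=|m'-m|_S+|T-S|_S$, we have
\[
\frac1{80}\min\{1,\kappa\}\le\|\varphi_{T,m'}-\varphi_{S,m}\|\le16\,\kappa.
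\]
\end{Theorem}

\begin{proof}
Put $D=T-S$ and $d_0=\|\varphi_T-\varphi_S\|$.

Step 1. Suppose that some $x\in V$ satisfies $(x,x)_S=0\ne T(x,x)$, which
can happen only for CCR. Then $|D|_S=\infty$, and evaluation at $e^{itx}$
with $t\to\infty$ gives $d_0\ge1$, as required. If there is no such $x$,
the forms $\sigma$, $S$ and $T$ pass to the quotient of $V$ by the kernel of
$(\ ,\ )_S$. The states are then pulled back through a surjective
*-homomorphism, which preserves their distance. So we may assume that
$(\ ,\ )_S$ is non-degenerate.

Step 2. For each finite-dimensional $W\subset V$, Propositions
\ref{linear} and \ref{tangent} prove the first assertion for the
restrictions $S_W$ and $T_W$. The subalgebras generated by these subspaces
have a dense union, whence
$d_0=\sup_W\|\varphi_{T_W}-\varphi_{S_W}\|$. It therefore suffices to show
$|D|_S=\sup_W|D_W|_{S_W}$.

If $D$ is unbounded, both sides are infinite, because
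$|D_W|_{S_W}\ge\|D_W\|$. Otherwise, the identity
$\|RX\ol R\|_2^2=\tr(XSX\ol S)$ shows that the tests for $S_W$ are exactly
the tests for $S$ supported by $W^\C$. As $W$ varies, these are dense in
the set of all tests with respect to the trace norm.

Step 3. After a shift automorphism, the two states are $\varphi_S$ and
$\varphi_{T,m}$. Let $d$ be their distance. If $|m|_S<\infty$, then
$m=(w,\cdot)_S$ with $w\in V_S$, and $\varphi_{S,m}$ is given by the
normalized coherent vector of $Rw$ in $\sF$. Its squared overlap with
$\Omega$ is $e^{-|m|_S^2/2}$, so that
$\|\varphi_{S,m}-\varphi_S\|\le\sqrt2|m|_S$. Since
$\|\varphi_{T,m}-\varphi_{S,m}\|=d_0$, we get
\[
|d-d_0|\le\sqrt2\,|m|_S,
\]
and the upper bound follows.

The imaginary part of the unitary $e^{-im(x)}e^{ix}$ has expectation $0$
in $\varphi_{T,m}$ and $-e^{-(x,x)_S/4}\sin m(x)$ in $\varphi_S$. Hence
\[
d\ge e^{-1/4}\sin\bigl(\min\{1,|m|_S\}\bigr)\ge0.65\min\{1,|m|_S\}.
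\]
This settles the case $|m|_S\ge1$. In the remaining case,
$|m|_S\le1.54\,d$ and $d_0\le3.2\,d$, so that
$\min\{1,\kappa\}\le|m|_S+24d_0\le80d$.
\end{proof}

\begin{Remark}
For centered states of finitely many modes, the proof exhibits a
measurement which is optimal up to a universal factor. If $|D|_S$ is
smaller than a suitable constant, \eqref{taylor} shows that it suffices to
measure the single quadratic observable $Q_X$. Otherwise one first
convolves the unknown state with $\varphi_S$, which is done by a beam
splitter.
\end{Remark}

\section{Norm Distance Formula for Channels}

\subsection{The CCR Case}
Let $(V,\sigma)$ and $(U,\tau)$ be presymplectic and $K:V\to U$ be linear.
Put $\sigma_K=\sigma-\tau(K\cdot,K\cdot)$. A bounded functional $\psi$ on
$C^*(V,\sigma_K)$ defines
\[
\Phi_K^\psi:C^*(V,\sigma)\to C^*(U,\tau),\qquad
e^{ix}\mapsto\psi(e^{ix})e^{iKx}.
\]
The quasifree (or gaussian) channels are those for which $\psi$ is a
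quasifree state. The following reduction to noise states is essentially
known (cf.~\cite{DW}). Combined with Theorem~\ref{states}, which allows
$\sigma_K$ to be degenerate, it determines the distance between any two of
these channels.

\begin{Proposition}\label{ccrchannel}
We have $\|\Phi_K^\psi\|_\cb=\|\psi\|$. Quasifree channels with different
$K$ are at distance $2$.
\end{Proposition}

\begin{proof}
The map $\Phi_K^\psi$ is $\psi\otimes\id$ composed with a *-homomorphism,
so its completely bounded norm is at most $\|\psi\|$.

The unitaries $e^{iy}\otimes e^{iy}\in C^*(U,\tau)\otimes C^*(U,-\tau)$
represent the discrete abelian group $U$, and the product of the canonical
traces vanishes on them for $y\ne0$. Hence they generate the group
C*-algebra, whose trivial character extends to a state $\epsilon$ of the
tensor product. The composition of $\epsilon\circ(\Phi_K^\psi\otimes\id)$
with the *-homomorphism $e^{ix}\mapsto e^{ix}\otimes e^{iKx}$ of
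$C^*(V,\sigma_K)$ is $\psi$. This proves the opposite inequality.

If $Kx\ne K'x$ and $t\neq0$, the spectrum of $e^{-itKx}e^{itK'x}$ is the
whole circle. So the difference of the two channels at $e^{itx}$ has norm
$|\psi(e^{itx})|+|\psi'(e^{itx})|$, which tends to $2$ as $t\to0$.
\end{proof}

\subsection{The CAR Case}
Fix $\Phi=\Phi_{K,S}$ and $L=S-K^*K/2$. A \textbf{direction} is a pair
$(J,D)$ of a real operator $J:V\to U$ and a hermitian operator $D=-\ol D$
on $V^\C$.

\begin{Definition}\label{ctest}
A \textbf{test} for $\Phi$ is a direction $(Z,X)$ of finite rank such that
\[
\|Z\|\le1,\quad\|X\|\le1,\quad
\|(Z+KX)\ol L^{1/2}\|_2\le1,\quad\|L^{1/2}X\ol L^{1/2}\|_2\le1.
\]
We denote by $|J,D|_\Phi$ the supremum of $\tr(Z^*J)+\tr(XD)$ over all
tests.
\end{Definition}

For $U=0$ this is $|D|_S$. For a Bogoliubov automorphism it is
$\|J\|_1+\|D\|_1$.

\begin{Theorem}\label{channels}
Let $\Phi=\Phi_{K,S}$ and $\Phi'=\Phi_{K',S'}$ be quasifree channels from
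$C^*(V)$ to $C^*(U)$, and put $\kappa=|K'-K,S'-S|_\Phi$. Then, with
$c=1/14000$,
\[
c\min\{1,\kappa\}\le\|\Phi'-\Phi\|_\cb\le8\kappa.
\]
\end{Theorem}

In the next two subsections, $U$ and $V$ are finite-dimensional. The
expression \eqref{channel} is a polynomial in $(K,S)$, and we write
$\dot\Phi[J,D]$ for its derivative in the direction $(J,D)$. For real
operators, put $\langle A,B\rangle=\tr(A^*B)$.

\subsection{Rotations of Dilations}
The upper estimate comes from varying the dilation, as is customary in
quantum metrology (\cite{FI,ZJ}). With the notation of \S\ref{dilation},
let
\[
g=\begin{pmatrix}h&B\\-B^*&y\end{pmatrix}
\]
be a real antisymmetric operator on $U\oplus E$. Relative to an orthonormal
basis $\{v_r\}$, put $G=\frac12\sum g_{rs}v_rv_s\in C^*(U\oplus E)$, so that
$G^*=-G$ and $[G,v]=gv$. Replacing $\iota$ by $e^{tg}\iota$ in \eqref{dil}
moves the channel in the direction
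\[
J_g=hK+BC,\qquad
D_g=\tfrac12(\dot C^*\Sigma C+C^*\Sigma\dot C),
\qquad\text{where }\dot C=yC-B^*K,
\]
and
\begin{equation}\label{rot}
\dot\Phi[J_g,D_g](b)=\bE\bigl([G,\Lambda(\iota)b]\bigr).
\end{equation}
For any direction $(Z,X)$, the operator $\Sigma CX$ is real and
$\tr(XD_g)=\langle\dot C,\Sigma CX\rangle$. Therefore
\begin{equation}\label{pair}
\tr(Z^*J_g)+\tr(XD_g)
=\langle h,\alpha\rangle+\langle B,\beta\rangle+\langle y,\gamma\rangle
\end{equation}
with the real operators
\[
\alpha=\tfrac12(ZK^*-KZ^*),\qquad
\beta=ZC^*-KXC^*\Sigma,\qquad
\gamma=[P,CXC^*].
\]
From $C^*PC=L$ and $\beta\ol P=(Z+KX)C^*\ol P$, we see that
\begin{equation}\label{bg}
\|\beta\|_2=\sqrt2\,\|(Z+KX)\ol L^{1/2}\|_2,\qquad
\|\gamma\|_2=\sqrt2\,\|L^{1/2}X\ol L^{1/2}\|_2.
\end{equation}
By \eqref{pair}, \eqref{bg} and the Hahn-Banach theorem,
\begin{equation}\label{primal}
|J,D|_\Phi=\min\bigl\{\|J_1\|_1+\|D_1\|_1+\sqrt2(\|B\|_2+\|y\|_2)\bigr\},
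\end{equation}
the minimum being taken over all decompositions
$(J,D)=(J_1,D_1)+(J_g,D_g)$ with $h=0$.

\begin{Lemma}\label{upper}
We have $\|\dot\Phi[J,D]\|_\cb\le|J,D|_\Phi$.
\end{Lemma}

\begin{proof}
Let $u\in U$ and $e,f\in V$ be unit vectors with $e\perp f$. For
$J_1=u(e|\cdot)$ and $D_1=ie(f|\cdot)-if(e|\cdot)$, formula
\eqref{channel} gives
\[
\dot\Phi[J_1,0](b)=u\wedge\Phi(\partial_eb),\qquad
\dot\Phi[0,D_1](b)=i\Phi(\partial_f\partial_eb).
\]
By \eqref{ext}, these maps have completely bounded norms at most
$1=\|J_1\|_1$ and $2=\|D_1\|_1$. The normal forms of real matrices and of
real antisymmetric matrices then give
$\|\dot\Phi[J_1,D_1]\|_\cb\le\|J_1\|_1+\|D_1\|_1$ for every direction.

Next let $h=0$. Then $\bE(G)$ is a scalar, and $G$ may be replaced by
$G_0=G-\bE(G)$ in \eqref{rot}. With an orthonormal basis $\{u_r\}$ of $U$,
we find from \eqref{var} that
\[
\bE(G_0^*G_0)=\sum_{r,s}(BPB^*)_{rs}u_ru_s+\tfrac12\|Py\ol P\|_2^2.
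\]
The sum has norm at most $\tr(BPB^*)=\|B\|_2^2/2$. By Stinespring's theorem
applied to $\bE$,
\begin{equation}\label{G}
\|\dot\Phi[J_g,D_g]\|_\cb\le2\|\bE(G_0^*G_0)\|^{1/2}
\le\sqrt2(\|B\|_2+\|y\|_2).
\end{equation}
Now use \eqref{primal}.
\end{proof}

\subsection{Lower Estimates}
Let $U'$ be a copy of $U$. A polarization $T$ of $U$ extends to the
polarization
\[
\Pi_T=\begin{pmatrix}\ol T&i\sqrt{T\ol T}\\-i\sqrt{T\ol T}&T\end{pmatrix}
\]
of $U'\oplus U$, which is a projection and so defines a pure state. We
first show that the input $\varphi_{\Pi_{1/2}}$ detects everything except a
rotation of $U$.

\begin{Lemma}\label{choi}
Every direction has a decomposition $(J,D)=(J',D')+(hK,0)$, with $h$ real
antisymmetric on $U$, such that
\[
|J',D'|_\Phi+\|h\|_2\le24\,\|\dot\Phi[J,D]\|_\cb.
\]
\end{Lemma}

\begin{proof}
The state $\varphi_{\Pi_{1/2}}\circ(\id\gt\Phi)$ of $C^*(U'\oplus V)$ is
quasifree. Its polarization, and the derivative of the latter in the
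direction $(J,D)$, are
\[
\widehat S=\begin{pmatrix}1/2&iK/2\\-iK^*/2&S\end{pmatrix},\qquad
\widehat D=\begin{pmatrix}0&iJ/2\\-iJ^*/2&D\end{pmatrix}.
\]
By Proposition~\ref{tangent},
$|\widehat D|_{\widehat S}\le12\|\dot\Phi[J,D]\|_\cb$. For a test $(Z,X)$,
put
\[
\widehat X=\begin{pmatrix}KXK^*&iZ\\-iZ^*&X\end{pmatrix}.
\]
Then $\|\widehat X\|\le2$ and
$\tr(\widehat X\widehat D)=\tr(Z^*J)+\tr(XD)$. Moreover
$\widehat S=\rho^*\rho$ for
\[
\rho=\begin{pmatrix}1/\sqrt2&iK/\sqrt2\\0&L^{1/2}\end{pmatrix},
\]
and matrix multiplication gives
\[
\rho\widehat X\ol\rho^{\,*}=
\begin{pmatrix}
-\alpha&\frac i{\sqrt2}(Z+KX)\ol L^{1/2}\\[2pt]
-\frac i{\sqrt2}L^{1/2}(Z+KX)^t&L^{1/2}X\ol L^{1/2}
\end{pmatrix}.
\]
If $\|\alpha\|_2\le1$, this has Hilbert-Schmidt norm at most $\sqrt3$, so
that $\widehat X/2$ is a test for $\widehat S$. Hence
$\tr(Z^*J)+\tr(XD)\le24\|\dot\Phi[J,D]\|_\cb$ for all tests with
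$\|\alpha\|_2\le1$. Since $\langle h,\alpha\rangle=\tr(Z^*hK)$, the
Hahn-Banach theorem gives the decomposition.
\end{proof}

The remaining rotation is detected by the interference of two inputs which
the environment cannot tell apart. This is the complementarity underlying
approximate error correction (\cite{BO}), and Theorem~\ref{states} provides
the required inputs.

\begin{Lemma}\label{ham}
For a real antisymmetric operator $h$ on $U$,
\[
|hK,0|_\Phi\le192\bigl(\|\dot\Phi[hK,0]\|_\cb+\sqrt2\|h\|_2\bigr).
\]
\end{Lemma}

\begin{proof}
Fix a test $(Z,X)$. We have to estimate $\langle h,\alpha\rangle$. Since
$\|\alpha\|\le1$, both $T_0=1/2$ and $T_1=1/2+i\alpha/48$ are polarizations
of $U$. Put $\Theta_k=T_k\oplus P$ and $W=(U\oplus E)\ominus\iota V$.

Step 1. We claim that the restrictions of $\varphi_{\Theta_0}$ and
$\varphi_{\Theta_1}$ to $C^*(W)$ are at distance at most $1$. A purely
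imaginary test for $\Theta_0|_W$ is of the form $ig'$, where $g'$ is real
antisymmetric on $U\oplus E$ and $g'\iota=0$. Its blocks $h',B',y'$ satisfy
\[
\|\Theta_0^{1/2}g'\ol{\Theta_0}^{1/2}\|_2^2
=\tfrac14\|h'\|_2^2+\tfrac12\|B'\|_2^2+\|Py'\ol P\|_2^2\le1.
\]
Because $g'\iota=0$, the direction $(J_{g'},D_{g'})$ is zero. As $\gamma$ is
off-diagonal relative to $P$, \eqref{pair} and \eqref{bg} yield
\[
|\langle h',\alpha\rangle|
=|\langle B',\beta\rangle+\langle y',\gamma\rangle|
\le\sqrt2\|B'\|_2+2\|Py'\ol P\|_2\le2\sqrt2<3.
\]
Thus $\tr(ig'(\Theta_1-\Theta_0))=\langle h',\alpha\rangle/48\le1/16$, and
the claim follows from Theorem~\ref{states}.

Step 2. Let $\sH$ be the irreducible module of $C^*(U'\oplus U)$, and let
$\xi_k\in\sH$ be a unit vector representing $\varphi_{\Pi_{T_k}}$. The
algebra $C^*(U'\oplus U\oplus E)$ acts irreducibly on $\sH\otimes\sF$,
where $\sF$ is the Fock space of $\varphi_P$, and the compression to
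$\sH\otimes\Omega$ is $\id\gt\bE$. The vectors $\zeta_k=\xi_k\otimes\Omega$
are eigenvectors of the parity operator $\Gamma$, and they induce on
$C^*(W)$ the two states of Step~1.

By the theorem of Uhlmann and Alberti (\cite{U,Al}), the maximum of
$|(\zeta_1|b'\zeta_0)|$ over contractions $b'\in C^*(W)'$ is the square root
of the transition probability of these states. This is at least $1$ minus
half of their distance (\cite{FG}), hence at least $1/2$. Only one
homogeneous component of $b'$ contributes to the matrix element. A
homogeneous element of $C^*(W)'$ belongs to $C^*(U'\oplus\iota V)$ if it is
even, and to $\Gamma C^*(U'\oplus\iota V)$ if it is odd. Dropping $\Gamma$
if necessary, we obtain a contraction $b\in C^*(U'\oplus V)$ such that
\[
|(\xi_1|\widetilde b\,\xi_0)|\ge\tfrac12,\qquad
\widetilde b=(\id\gt\Phi)(b).
\]

Step 3. Put $H=\frac12\sum h_{rs}u_ru_s$. By \eqref{rot},
$(\id\gt\dot\Phi[hK,0])(b)=[H,\widetilde b]$. By \eqref{var},
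\[
\|H\xi_k-\varphi_{T_k}(H)\xi_k\|\le\|h\|_2/\sqrt2,
\]
whereas $\varphi_{T_1}(H)-\varphi_{T_0}(H)=i\langle h,\alpha\rangle/96$.
Since $H^*=-H$ and $\|\widetilde b\|\le1$, we conclude that
\[
\|\dot\Phi[hK,0]\|_\cb\ge|(\xi_1|[H,\widetilde b]\xi_0)|
\ge\frac{|\langle h,\alpha\rangle|}{192}-\sqrt2\|h\|_2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{channels}]
First let $U$ and $V$ be finite-dimensional. Put $(J,D)=(K'-K,S'-S)$ and
$\lambda=\|\dot\Phi[J,D]\|_\cb$, and decompose $(J,D)$ by Lemma~\ref{choi}.
Lemma~\ref{upper} gives $\lambda\le\kappa$ and
$\|\dot\Phi[hK,0]\|_\cb\le\lambda+|J',D'|_\Phi$. By Lemma~\ref{ham},
\[
\kappa\le192\lambda+193\,|J',D'|_\Phi+192\sqrt2\,\|h\|_2
\le(192+272\cdot24)\lambda\le7000\lambda.
\]
The assertion now follows from Proposition~\ref{linear}.

In general, take finite-dimensional subspaces $V_0\subset V$ and
$U_0\subset U$ with $KV_0+K'V_0\subset U_0$. The two channels restrict to
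quasifree channels $C^*(V_0)\to C^*(U_0)$ with compressed data. The
tests for the restriction of $\Phi$ are the tests for $\Phi$ supported by
these subspaces. So both $\kappa$ and $\|\Phi'-\Phi\|_\cb$ are the suprema
of their finite-dimensional counterparts.
\end{proof}

\begin{Example}
Let $U=V$ have dimension $2n$ and let $P_0$ be a polarization which is a
projection. The data $K=\sqrt{1-\ell}$, $L=\ell P_0$ with $0<\ell\le1/2$
describe the loss of particles with probability $\ell$. Let $h$ be real,
antisymmetric and orthogonal. For a test we have
$\tr(Z^*h)\le2n$ and
\[
\tr(Z^*h)=2\re\tr\bigl(h^*(Z+KX)\ol{P_0}\bigr)-2K\re\tr(h^*X\ol{P_0}).
\]
The first term is at most $2\sqrt{n/\ell}$. The second vanishes if
$hP_0=P_0h$, and has modulus at most $2\sqrt n/\ell$ if $hP_0=\ol{P_0}h$.
These bounds are attained, up to constants, by multiples $Z$ of $h$, with
$X=0$ and $X=Z(2P_0-1)/K$ respectively. Hence $\|\dot\Phi[hK,0]\|_\cb$ is of
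the order
\[
\min\{n,\sqrt{n/\ell}\}\quad\text{if }hP_0=P_0h,\qquad
\min\{n,\sqrt n/\ell\}\quad\text{if }hP_0=\ol{P_0}h.
\]
By \eqref{var}, a quasifree input, even with an ancilla, gives at most
$2\sqrt n$.
\end{Example}

\section{Repeated Uses}

Let $\Phi_0=\Phi_{K,S}$ and $\Phi_1=\Phi_{K+J,S+D}$ be quasifree channels of
CAR algebras, with $U$ and $V$ finite-dimensional. Their distinguishability
in $N$ parallel uses is
\[
d_N=\|\Phi_1^{\gt N}-\Phi_0^{\gt N}\|_\cb.
\]
Define $\kappa_N$ in the same way as $|J,D|_{\Phi_0}$, with the four bounds
in Definition~\ref{ctest} replaced by $N$, $N$, $\sqrt N$, $\sqrt N$.

An \textbf{adaptive strategy} consists of a matrix algebra $A$, a state
$\omega$ of $A\otimes C^*(U)$ and arbitrary channels
$\Xi_1,\dots,\Xi_{N-1}:A\otimes C^*(U)\to A\otimes C^*(V)$. Writing $\Phi$
also for $\id_A\otimes\Phi$, its final state is
\[
\omega_\Phi=\omega\circ\Phi\circ\Xi_1\circ\Phi\circ\dots\circ\Xi_{N-1}
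\circ\Phi.
\]
Adaptivity is known to give no advantage in Fisher information as
$N\to\infty$ (\cite{KGAD}). For quasifree channels we obtain a comparison
in norm which is uniform in $N$ and in the channels.

\begin{Theorem}\label{adaptive}
With the constant $c$ of Theorem~\ref{channels}, we have
$c\min\{1,\kappa_N\}\le d_N\le8\kappa_N$, and every adaptive strategy
satisfies
\[
\|\omega_{\Phi_1}-\omega_{\Phi_0}\|\le\frac2c\,d_N.
\]
\end{Theorem}

\begin{proof}
As in \eqref{primal}, and over the same decompositions,
\begin{equation}\label{primalN}
\kappa_N=\min\bigl\{N(\|J_1\|_1+\|D_1\|_1)
+\sqrt{2N}(\|B\|_2+\|y\|_2)\bigr\}.
\end{equation}
Direct sums of decompositions show that
$|J^{\oplus N},D^{\oplus N}|_{\Phi_0^{\gt N}}\le\kappa_N$, and the tests
$(Z/N,X/N)^{\oplus N}$ show the opposite inequality. The first assertion is
therefore a case of Theorem~\ref{channels}.

Put $\Phi_t=\Phi_{K+tJ,S+tD}$ and fix a self-adjoint contraction
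$b\in A\otimes C^*(V)$. We claim that the derivative of
$\omega_{\Phi_t}(b)$ at $t=0$ has modulus at most $\kappa_N$. With
$\Phi=\Phi_0$, set
\[
\omega_1=\omega,\quad\omega_{k+1}=\omega_k\circ\Phi\circ\Xi_k,\qquad
b_N=b,\quad b_k=\Xi_k(\Phi(b_{k+1})).
\]
The derivative is $\sum_k\omega_k(\dot\Phi[J,D](b_k))$. Take an optimal
decomposition in \eqref{primalN}. By the proof of Lemma~\ref{upper}, the
part $(J_1,D_1)$ contributes at most $N(\|J_1\|_1+\|D_1\|_1)$. For the other
part, $\bE(G_0)=0$ implies
\[
\dot\Phi[J_g,D_g](b_k)=\bE\bigl([G_0,\Lambda(\iota)b_k-\Phi(b_k)]\bigr).
\]
Schwarz' inequality for $\omega_k\circ\bE$ and \eqref{G} then give
\[
|\omega_k(\dot\Phi[J_g,D_g](b_k))|\le\sqrt2(\|B\|_2+\|y\|_2)\sqrt{v_k},
\qquad v_k=\omega_k\bigl(\Phi(b_k^2)-\Phi(b_k)^2\bigr).
\]
Kadison's inequality for $\Xi_k$ shows that
$\omega_k(\Phi(b_k^2))\le\omega_{k+1}(\Phi(b_{k+1})^2)$. Hence
$\sum_kv_k\le1$ and $\sum_k\sqrt{v_k}\le\sqrt N$, which proves the claim.

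The same argument bounds the derivative at any $t$ by $\kappa_N(t)$, the
quantity $\kappa_N$ of the direction $(J,D)$ computed at $\Phi_t$. We may
assume $d_N<c$, since otherwise there is nothing to prove. By
Proposition~\ref{linear}, $\Phi_t^{\gt N}$ is within $d_N$ of both
$\Phi_0^{\gt N}$ and $\Phi_1^{\gt N}$. The first assertion, applied with the
base point $\Phi_t$, then gives $c\max\{t,1-t\}\,\kappa_N(t)\le d_N$. Thus
$\kappa_N(t)\le2d_N/c$, and integration over $t$ completes the proof.
\end{proof}

\end{document}
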